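\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ca}{\mathfrak{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Higher-dimensional Thompson's groups and direct products]{Higher-dimensional Thompson's groups are not quasi-isometric to direct products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for $n\geq2$, the group $nV$ is not quasi-isometric to a direct product of two unbounded metric spaces. We also prove that the groups $(nV)^k\times\Z^l$ with $k\geq1$ and $l\geq0$ lie in pairwise distinct quasi-isometry classes, although each of them contains all the others.
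\end{abstract}

\maketitle

\section{Introduction}

Thompson's group $V$ consists of the homeomorphisms of the Cantor set $\Ca$ that are locally given by replacing one prefix with another. By making such replacements in every coordinate of $\Ca^n$, Brin \cite{Brin04} obtained the higher-dimensional Thompson's groups $nV$, where $n\geq2$. They are simple \cite{Brin04,Brin10}, finitely presented \cite{Brin05,HM}, and pairwise non-isomorphic \cite{BL}. Sauer and Schesler \cite{SS} recently proved that they have property (T) when $n$ is large.

On a large scale, Thompson's groups have much in common with direct products. A product of two infinite finitely generated groups has linear divergence. So do $F$, $T$, and $V$ by Golan and Sapir \cite{GS}, and so does $nV$ by Kodama \cite{Kod24}. Hence cut-points of asymptotic cones, which are the usual obstruction to being quasi-isometric to a product, are absent \cite{DMS}. Burillo \cite{Bur} showed that $F\times\Z^l$ and $F\times F$ embed quasi-isometrically in $F$, and Kodama \cite{Kod26} showed that $F$ even quasi-retracts onto $F^k\times\Z^l$. One is led to ask whether a group in this family is actually quasi-isometric to a product. For $F$ and $F\times\Z$, this question is usually attributed to Bridson. To our knowledge, it has not been answered for any of $F$, $T$, $V$, and $nV$.

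We answer it for all the higher-dimensional groups.

\begin{theorem}\label{thm:main}
For $n\geq2$, the group $nV$ is not quasi-isometric to a direct product of two unbounded metric spaces. In particular, it is quasi-isometric to neither $nV\times\Z$ nor $nV\times nV$.
\end{theorem}

More generally, quasi-isometries detect the number of factors.

\begin{theorem}\label{thm:factors}
Let $G_1,\dots,G_k$ and $G'_1,\dots,G'_{k'}$ be higher-dimensional Thompson's groups, possibly of different dimensions.
\begin{enumerate}
\item The group $G_1\times\dots\times G_k$ is not quasi-isometric to a direct product of more than $k$ unbounded metric spaces.
\item If $G_1\times\dots\times G_k\times\Z^l$ is quasi-isometric to $G'_1\times\dots\times G'_{k'}\times\Z^{l'}$, then $k=k'$ and $l=l'$.
\end{enumerate}
\end{theorem}

Since $nV$ contains $(nV)^k\times\Z^l$, no invariant that is monotone under passing to subgroups can separate these groups. The closest earlier result is the theorem of Kapovich, Kleiner, and Leeb \cite{KKL} on quasi-isometries of products. It uses top-dimensional local homology of asymptotic cones, whereas the cones of $nV$ are infinite-dimensional.

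Our argument is as follows. To an $(n-1)$-sphere in $nV$ we attach a finitely supported function on $\Ca^n$, called its volume. The volume changes little under a short homotopy, and yet it can exceed any given power of the size of the sphere. In a product $X\times Y$, a sphere splits into a sphere in $X$ and a sphere in $Y$, and the former can be carried along $Y$. If spheres in $X$ have large volume everywhere, then Sperner's lemma shows that a long motion along $Y$ is locally given by short words, which is impossible. If they do not, then we find a large ball in which the same argument applies with $X$ and $Y$ exchanged.

Several ingredients have older models. The volume is built from a coordinatewise version of the cocycle behind the action of $V$ on a Hilbert space \cite{Far}, in a way that resembles the discrete Godbillon--Vey class \cite{GhS}. The spheres are suggested by Brown's work on Houghton's groups \cite{Bro}, and we construct them with colored covers of the kind used for embeddings into products of trees \cite{BDS}. Loops that cannot be filled play a related role in the work of Genevois and Tessera on lamplighters \cite{GT}. Our method does not apply to $F$, $T$, or $V$, whose filling functions are polynomially bounded \cite{Wei}, and we leave the question open for those groups.

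Section \ref{sec:prelim} contains the definitions, an estimate of the word length, and the basic properties of the volume. In Section \ref{sec:proof}, we construct the spheres and prove the theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Higher-dimensional Thompson's groups}

Fix $n\geq2$, and let $\Ca=\{0,1\}^{\mathbb N}$. A \textit{box} is a set $R=u_1\Ca\times\dots\times u_n\Ca$, where $u_1,\dots,u_n$ are finite binary words. Their lengths are the \textit{depths} of $R$. Let $\iota_R\colon\Ca^n\to R$ be the map that adds these prefixes. Maps between subsets of $\Ca^n$ are written on the right. A map is \textit{affine on $R$} if it agrees on $R$ with $\iota_R^{-1}\iota_{R'}$ for some box $R'$.

\begin{definition}
The group $G=nV$ consists of the homeomorphisms of $\Ca^n$ that are affine on each box of some finite partition of $\Ca^n$ into boxes.
\end{definition}

Any two non-empty clopen sets can be partitioned into the same number of boxes. Hence every piecewise affine bijection between proper clopen sets extends to an element of $G$, and every proper clopen set can be mapped into any given box by an element of $G$.

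For $g\in G$ and a box $R$, let $g_R$ be the element that equals $\iota_R^{-1}g\iota_R$ on $R$ and is the identity elsewhere. Define $s\in V$ by
\[
00\zeta\mapsto0\zeta,\qquad 01\zeta\mapsto10\zeta,\qquad 1\zeta\mapsto11\zeta,
\]
and let $s_i\in G$ apply $s$ to the $i$-th coordinate.

For $\xi\in\Ca^n$ and $g\in G$, let $\delta(\xi,g)\in\Z^n$ be the vector by which $g$ increases the depths of a small box containing $\xi$. Then $\delta(\xi,gh)=\delta(\xi,g)+\delta(\xi g,h)$.

The norm $|\cdot|$ of a vector is always the maximum norm, and two lattice points $p,q$ are \textit{adjacent} if $|p-q|\leq1$. Graphs are identified with their vertex sets. Products of metric spaces carry the sum metric. The letter $C$ denotes a constant whose value may change from line to line.

\subsection{Estimations of the word length}

Fix a finite symmetric generating set of $G$. We write $|g|$ for the word length and put $d(x,y)=|x^{-1}y|$. For each box $R$, the map $g\mapsto g_R$ is a homomorphism, so it is Lipschitz.

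\begin{lemma}\label{lem:kappa}
There is an integer $\kappa\geq1$ such that, if $|g|\leq\ell$, then $|\delta(\xi,g)|\leq\kappa\ell$ for all $\xi$, and $g$ is affine on every box whose depths are all at least $\kappa\ell$.
\end{lemma}

\begin{proof}
Choose $\kappa$ so that this holds for the generators with $\ell=1$, and use induction on $|g|$.
\end{proof}

We next show that an element which is locally short is short. Let $W_1,W_2,W_3,W_4$ be the boxes $u\Ca\times\Ca^{n-1}$ with $u=00,01,10,11$, and put
\[
U_1=W_2\cup W_3\cup W_4,\qquad U_2=W_1\cup W_2.
\]
The proof is a quantitative form of the doubling argument familiar from the $K$-theory of the Cuntz algebra \cite{Cun}.

\begin{proposition}\label{prop:local}
There is a constant $C$ with the following property. Let $\ell\geq1$. If $g\in G$ agrees on each of $U_1$ and $U_2$ with some element of length at most $\ell$, then $|g|\leq C\ell$.
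\end{proposition}

\begin{proof}
For disjoint boxes $P,Q$ and $f\in G$, let $\sigma_{P,Q}(f)$ be the involution that equals $\iota_P^{-1}f\iota_Q$ on $P$ and is the identity outside $P\cup Q$. Put
\[
\nu(f)=|\sigma_{W_1,W_2}(f)|\geq1,\qquad \mu(f)=|f_{W_1}|.
\]
Only finitely many pairs $(P,Q)$ will occur, and each has $P\cup Q\neq\Ca^n$. By conjugation, $|\sigma_{P,Q}(f)|$ and $|f_P|$ differ from $\nu(f)$ and $\mu(f)$, respectively, by at most a constant.

Let $\Delta f$ be the element that fixes the first letter of the first coordinate and applies $f$ to the rest. Then $\sigma_{W_1,W_2}(\Delta f)$ is a product of two elements $\sigma_{P,Q}(f)$, where $P$ and $Q$ are corresponding halves of $W_1$ and $W_2$. We also have
\begin{gather*}
\sigma_{P,Q}(f)=f_P\,\sigma_{P,Q}(1)\,f_P^{-1},\qquad \sigma_{P,Q}(f^{-1})=\sigma_{Q,P}(f),\\
\sigma_{W_1,W_3}(ff')=\sigma_{W_2,W_3}(f')\,\sigma_{W_1,W_2}(f)\,\sigma_{W_2,W_3}(f').
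\end{gather*}
It follows that
\begin{equation}\label{eq:nu}
\begin{gathered}
\nu(\Delta f)\leq C\nu(f),\qquad \nu(f)\leq C(|f|+1),\\
\nu(f^{-1})\leq C\nu(f),\qquad \nu(ff')\leq C(\nu(f)+\nu(f')).
\end{gathered}
\end{equation}
Moreover, $f_Pf_Q^{-1}=\sigma_{P,Q}(f)\sigma_{P,Q}(1)$ has length at most $C\nu(f)$.

We claim that $\mu(f)\leq C\nu(f)$ for all $f$. For $j\geq1$, let $\rho_j$ move the $(j+1)$-st letter of the first coordinate to the front of that coordinate. If $\beta$ moves the first letter of the first coordinate to the front of the second coordinate, then $\rho_j=\beta^{j-1}\rho_1(\beta^{-1}\rho_1)^{j-1}$. Thus $|\rho_j|\leq Cj$.

Given $f$, put $j=\kappa\nu(f)$ and $\rho=\rho_j$, and define $\hat f$ by
\[
\rho\,(\Delta f)\,\rho^{-1}=f\hat f.
\]
By \eqref{eq:nu}, we have $\nu(\hat f)\leq C\nu(f)$. By Lemma \ref{lem:kappa} applied to $\sigma_{W_1,W_2}(f)$, the element $f$ is affine on every box with all depths $j$. The element $\rho(\Delta f)\rho^{-1}$ removes the $(j+1)$-st letter of the first coordinate, applies $f$, and inserts the letter again in position $j+1$. Hence it has the same function $\delta$ as $f$, and it equals $f$ if $\delta(\cdot,f)=0$. In other words,
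\begin{equation}\label{eq:hat}
\delta(\cdot,\hat f)=0,\qquad\text{and}\qquad \hat f=1\ \text{ whenever }\ \delta(\cdot,f)=0.
\end{equation}
Let $P,Q$ be the two halves of $W_1$ with $(\Delta f)_{W_1}=f_Pf_Q$. Since $f_{W_2}$ commutes with every element supported in $W_1$, we have
\[
(f_Pf_{W_2}^{-1})\,f_Q=(\Delta f)_{W_1}f_{W_2}^{-1}
=\rho_{W_1}^{-1}\,(f_{W_1}f_{W_2}^{-1})\,\hat f_{W_1}\,\rho_{W_1}.
\]
Therefore $\mu(f)\leq\mu(\hat f)+C\nu(f)$. By \eqref{eq:hat}, the same inequality for $\hat f$ reads $\mu(\hat f)\leq C\nu(\hat f)$. The claim follows.

Now let $g_i$ agree with $g$ on $U_i$ and have length at most $\ell$. The element $gg_1^{-1}$ is supported in $W_1$, so it equals $f_{W_1}$ for some $f$. It preserves $U_2$ and agrees there with $h=g_2g_1^{-1}$. Hence
\[
\sigma_{W_1,W_2}(f)=h\,\sigma_{W_1,W_2}(1)\,h^{-1},
\]
and $\nu(f)\leq C\ell$. By the claim, $|g|\leq\mu(f)+\ell\leq C\ell$.
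\end{proof}

\subsection{Spheres and their volumes}

Let $\mathcal D\subset\Ca^n$ be the set of points whose coordinates are all eventually zero. It is $G$-invariant. For $\xi\in\mathcal D$, let $\lambda_i(\xi)$ be the position of the last $1$ in the $i$-th coordinate, or $0$ if there is none. Put $\lambda=(\lambda_1,\dots,\lambda_n)$. At most $2^{nr}$ points satisfy $|\lambda(\xi)|\leq r$. For $\xi\in\mathcal D$ and $x\in G$, define
\[
\alpha(\xi,x)=\lambda(\xi x)-\delta(\xi,x)\in\Z^n.
\]

\begin{lemma}\label{lem:alpha}
If $d(x,y)\leq\ell$, then $|\alpha(\xi,x)-\alpha(\xi,y)|\leq2\kappa\ell$. If in addition $\lambda_i(\xi x)>\kappa\ell$, then $\alpha_i(\xi,x)=\alpha_i(\xi,y)$.
\end{lemma}

\begin{proof}
We may assume that $\ell=|g|$, where $g=x^{-1}y$. In the $i$-th coordinate of $\xi x$, the element $g$ replaces the prefix of length $\kappa\ell$ by one of length $\kappa\ell+\delta_i(\xi x,g)$. If the last $1$ lies beyond this prefix, then $\lambda_i$ changes by exactly $\delta_i(\xi x,g)$. Otherwise, $\lambda_i$ is at most the length of the prefix both before and after the replacement. Both assertions follow.
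\end{proof}

\begin{definition}
Let $\Lambda,N\geq1$. A \textit{sphere of mesh $\Lambda$ and width $N$} in a metric space is a map $z$ from $\Z^{n-1}$ to that space which is constant outside some cube of side $N$, and which sends adjacent points to points at distance at most $\Lambda$. The constant value is its \textit{base point}.
\end{definition}

Such a sphere lies within distance $2\Lambda N$ of its base point.

Let $z$ be a sphere in $G$, and let $\xi\in\mathcal D$. Extend $p\mapsto\alpha(\xi,z(p))$ affinely over the simplices of the standard $\Z^{n-1}$-invariant triangulation of $\R^{n-1}$, which subdivides each unit cube. The extension $f$ is constant outside a bounded set, so it defines a map from $S^{n-1}=\R^{n-1}\cup\{\infty\}$ to $\R^n$. Let
\[
\Vol(z)(\xi)=\int f^*(t_1\,dt_2\wedge\dots\wedge dt_n)
\]
be the signed volume that it encloses. By Stokes' theorem, adding a constant vector to $f$ does not change this number. We call the function $\Vol(z)\colon\mathcal D\to\R$ the \textit{volume} of $z$.

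For a function $A$ on $\mathcal D$ and a set $S\subset\Ca^n$, put $\|A\|_S=\sum_{\xi\in S\cap\mathcal D}|A(\xi)|$. We omit $S$ when $S=\Ca^n$.

\begin{lemma}\label{lem:vol}
Let $z$ and $z'$ be spheres in $G$, and let $x\in G$.
\begin{enumerate}
\item We have $\Vol(xz)(\xi)=\Vol(z)(\xi x)$.
\item If $z$ lies within distance $\ell$ of $x$ and $\Vol(z)(\xi)\neq0$, then $|\lambda(\xi x)|\leq\kappa\ell$.
\item Suppose that $z$ and $z'$ have mesh $\Lambda$ and are constant outside the same cube of side $N\geq1$. If $d(z(p),z'(p))\leq\Lambda$ for all $p$, then
\[
\|\Vol(z)-\Vol(z')\|\leq CN^{n-1},
\]
where $C$ depends only on $G$ and $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\alpha(\xi,xy)-\alpha(\xi x,y)$ does not depend on $y$. For part (2), suppose that $\lambda_i(\xi x)>\kappa\ell$. By Lemma \ref{lem:alpha}, the $i$-th coordinate of $f$ is constant, so $f$ encloses no volume.

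For part (3), let $H$ be the straight-line homotopy between the two maps $S^{n-1}\to\R^n$ associated with $\xi$. By Stokes' theorem, $\Vol(z)(\xi)-\Vol(z')(\xi)$ is, up to sign, the sum of the integrals of $H^*(dt_1\wedge\dots\wedge dt_n)$ over the prisms $\tau\times[0,1]$, where $\tau$ runs over the $(n-1)$-simplices. If both $z$ and $z'$ are constant on the vertices of $\tau$, then $H$ has rank at most $1$ on the prism, and the integral is zero. This leaves at most $CN^{n-1}$ simplices.

Fix one of them and a vertex $p$ of it. On its vertices, the values of $z$ and $z'$ lie within $2\Lambda$ of $z(p)$. By Lemma \ref{lem:alpha}, the integral is bounded by a constant, and it vanishes unless $|\lambda(\xi z(p))|\leq2\kappa\Lambda$. Only boundedly many $\xi$ satisfy this condition. Summing over $\xi$ and $\tau$ gives the estimate.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:factors}}\label{sec:proof}

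\subsection{Construction of the spheres}

We distribute $k$ blocks of letters among the $n$ coordinates in a way that varies slowly over a sphere. We apply $s$ to a coordinate only at places where that coordinate carries boundedly many blocks.

\begin{proposition}\label{prop:spheres}
For every $q\geq1$ and every box $R$, there is $\Lambda_0$ with the following property. For all sufficiently large $N$, there is a sphere $z$ in $G$ of mesh $\Lambda_0$ and width $N$, based at the identity, with $\|\Vol(z)\|_R\geq N^q$.
\end{proposition}

\begin{proof}
Put $M=2n+1$, choose an integer $m$ with $2^m\geq M^{2q}$, and let $k\geq1$. Let $\Sigma$ be the boundary of the cube $[\frac1{2n},1+\frac1{2n}]^n$. The point $o=(\frac1n,\frac2n,\dots,\frac nn)$ lies inside this cube, at distance at least $\frac1{2n}$ from $\Sigma$.

\smallskip
\textit{Step 1: Cells.}
For $1\leq i\leq n$ and $j\geq1$, consider the grid in $\R^n$ formed by the hyperplanes on which some coordinate belongs to $\frac in+M^{-j}\Z$. Shrink each cube of this grid by moving all its faces inward by $M^{-j-1}$. We call the resulting closed cubes the \textit{cells of color $i$ and level $j$}. We only use the finitely many cells of levels $1,\dots,k$ that meet $\Sigma$.

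The grids of one color refine one another, and the boundary of a cell of level $j$ lies in the hyperplanes of level $j+1$. This gives the following.
\begin{enumerate}
\item[(a)] Two cells of the same color are nested or disjoint. If $P\neq Q$ have the same color, $Q$ has level $j$, and $P$ has level at most $j$, then the distance from $Q$ to $\partial P$ is at least $M^{-j-1}$.
\end{enumerate}
We also have a covering property.
\begin{enumerate}
\item[(b)] Every $y\in\Sigma$ lies in some cell of each level $j\leq k$.
\end{enumerate}
Indeed, we have $M\equiv1\pmod{2n}$. Hence $y$ lies in a cell of color $i$ and level $j$ unless some coordinate of $M^jy$ is at distance less than $1/M$ from $\frac in+\Z$. Each coordinate excludes at most one color in this way. One coordinate of $M^jy$ lies in $\frac1{2n}+\Z$, and it excludes none. So some color remains.

\smallskip
\textit{Step 2: Labels.}
Go through the cells in an order in which the level does not decrease. Give each cell a label in $\{1,\dots,k\}$ that has not been given to any earlier cell meeting it. If no such label exists, leave the cell unlabeled. The labeled cells containing a point have distinct labels.

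We claim that, for every $y\in\Sigma$, all but at most $h=n(2^n+1)$ labels occur on cells containing $y$. If all the cells containing $y$ are labeled, then every label occurs by (b). Otherwise, let $Q\ni y$ be unlabeled, of level $j$. Every label occurs on a cell of level at most $j$ that meets $Q$. For each color, at most $2^n$ cells of level $j$ meet $Q$. If a cell of smaller level meets $Q$ and does not contain $y$, then its boundary meets $Q$. As $Q$ has diameter less than $M^{-j}$, property (a) allows at most one such cell of each color. This proves the claim.

\smallskip
\textit{Step 3: Group elements.}
For $y\in\Sigma$, put $\chi_i(y)=1$ if $y_i>o_i$, and $\chi_i(y)=0$ otherwise. Write a point of $\Ca^n$ as
\[
(w_1\cdots w_k\zeta_1,\zeta_2,\dots,\zeta_n),
\]
where the \textit{blocks} $w_1,\dots,w_k$ are words of length $m$. Let $\gamma_y\in G$ send it to the point whose $i$-th coordinate is $E_i\,(\zeta_is^{\chi_i(y)})$, where $E_i$ is the following word. List the labels of the labeled cells of color $i$ containing $y$, from the smallest cell to the largest, and concatenate the corresponding blocks. When $i=1$, put in front of these, in increasing order, the blocks whose labels occur on no cell containing $y$. Every block is used exactly once, so $\gamma_y$ is indeed an element of $G$.

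Let $y,y'\in\Sigma$ satisfy $|y-y'|<M^{-k-1}$. By (a), at most one cell of each color contains exactly one of $y$ and $y'$, and no smaller cell of that color contains either point. So the two lists of that color differ at most by one initial entry. If $\chi_i(y)\neq\chi_i(y')$, then the segment from $y$ to $y'$ meets a hyperplane that belongs to all the grids of color $i$. In that case both lists of color $i$ are empty.

Thus $\gamma_y^{-1}\gamma_{y'}$ removes at most $h+n$ initial blocks from the coordinates, applies $s^{\pm1}$ to some of the remaining sequences, and puts those blocks back in another arrangement. It belongs to a finite set that depends only on $m$ and $n$.

Fix a Lipschitz map $\omega\colon\R^{n-1}\to\Sigma$ that is constant outside $(0,1)^{n-1}$ and has degree one as a map of spheres. Choose $N_k=CM^k$, with $C$ depending only on $\omega$, so that $y(p)=\omega(p/N_k)$ varies by less than $M^{-k-1}$ on every unit cube. Then $z'(p)=\gamma_{y(p)}$ is a sphere of width $N_k$ whose mesh does not depend on $k$.

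\smallskip
\textit{Step 4: The volume.}
Let $\xi$ be one of the $2^{mk}$ points with $\zeta_1=\dots=\zeta_n=010^\infty$. The element $s$ sends $010^\infty$ to $10^\infty$ without changing the depth. Therefore
\[
\alpha(\xi,\gamma_y)=\lambda(\xi)-\chi(y),\qquad\text{where }\chi=(\chi_1,\dots,\chi_n).
\]
Let $\bar\chi$ be the piecewise affine extension of $p\mapsto\chi(y(p))$. For each simplex, there is an index $i$ with $|y_i(p)-o_i|\geq\frac1{2n}$ at one of its vertices. On the whole simplex, $y_i(p)-o_i$ then has constant non-zero sign, $\bar\chi_i$ is constantly $0$ or $1$, and $\bar\chi_i-\frac12$ has the same sign as $y_i(p)-o_i$.

It follows that $\bar\chi$ takes values in the boundary of $[0,1]^n$, and that the straight-line homotopy from $\bar\chi-(\frac12,\dots,\frac12)$ to $y(\cdot)-o$ avoids the origin. Hence $\bar\chi$ has degree $\pm1$, and $|\Vol(z')(\xi)|=1$.

Finally, let $\gamma$ be the base point of $z'$, and put $z(p)=(\gamma^{-1}z'(p))_R$. Every coordinate of $\xi z'(p)$ contains a $1$. So $\alpha(\xi\gamma\iota_R,z(p))-\alpha(\xi,z'(p))$ does not depend on $p$, and we obtain
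\[
\|\Vol(z)\|_R\geq2^{mk}\geq M^{2qk}.
\]
Given a large $N$, take the largest $k$ with $N_k\leq N$. Then $N<CM^{k+1}\leq M^{2k}$, and $z$ has the required properties.
\end{proof}

\subsection{Finding a corner}

Put $B=(1\Ca)^n$ and $B'=(10\Ca)^n\subset B$. For $p\in\Z^n$, put $h_p=s_1^{p_1}\cdots s_n^{p_n}$. For $j\geq1$, the elements $s^j$ and $s^{-j}$ send $10\Ca$ to $1^{j+1}0\Ca$ and $0^j1\Ca$, respectively. Hence
\begin{equation}\label{eq:deep}
|\lambda(\xi)|\geq|p|\qquad\text{for all }\xi\in B'h_p\cap\mathcal D.
\end{equation}
The important feature of the next lemma is that the bound on the depths does not involve $T$.

\begin{lemma}\label{lem:corner}
Let $L$ and $T$ be positive integers. Let $(g_p)_{p\in\Z^n}$ be elements of $G$ such that $d(g_p,h_p)\leq T$ for all $p$, and $d(g_p,g_q)\leq L$ for adjacent $p$ and $q$. Then there is $p$ with $|p|\leq\kappa T+2\kappa L$ such that $g_p$ is affine on $B$ and all depths of $Bg_p$ lie between $1$ and $2\kappa L$.
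\end{lemma}

\begin{proof}
Put $c=\kappa L$ and $F(p)=\delta((1^\infty,\dots,1^\infty),g_p)$. By Lemma \ref{lem:kappa}, we have $|F(p)-p|\leq\kappa T$, and $|F(p)-F(q)|\leq c$ for adjacent $p$ and $q$. If $g_p$ is affine on $B$, then $Bg_p$ has depths $1+F_i(p)$.

Give $p$ the color $0$ if $g_p$ is affine on $B$ and $F_i(p)\geq c$ for all $i$. Otherwise, give $p$ a color $i\in\{1,\dots,n\}$ for which $F_i(p)$ is minimal. If $p_i\geq\kappa T+c$ for all $i$, then $h_p$ is affine on $B$ and $h_p^{-1}g_p$ is affine on $Bh_p$. So such a point has color $0$.

Take an integer $N\geq3\kappa T+c$, and consider the simplex
\[
\{p\in\R^n\mid p_i\leq N\text{ for all }i,\quad p_1+\dots+p_n\geq-nN\}.
\]
The color $i$ does not occur on the facet $p_i=N$. Indeed, a point of that color on this facet would satisfy $p_j\geq N-2\kappa T$ for all $j$, and so it would have color $0$. The color $0$ does not occur on the remaining facet, since some $p_j$ is at most $-N$ there.

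The standard lattice triangulation of this simplex has the property that the vertices of each small simplex are pairwise adjacent. Sperner's lemma gives a small simplex with vertices $p^{(0)},\dots,p^{(n)}$ such that $p^{(i)}$ has color $i$. Put $p=p^{(0)}$.

Let $i\geq1$. All depths of $Bg_p$ exceed $\kappa L$, so $g_{p^{(i)}}$ is also affine on $B$. Since $p^{(i)}$ has color $i$, we must have $F_i(p^{(i)})<c$. Therefore $c\leq F_i(p)<2c$ for all $i$, and the lemma follows.
\end{proof}

\subsection{Projections from direct products}

\begin{definition}
Let $Z$ be a connected graph, and let $K\geq1$. A $K$-Lipschitz map $\varphi\colon Z\to G$ is a \textit{$K$-projection} if, for every $v\in Z$, there is a $K$-Lipschitz map $\psi\colon G\to Z$ such that
\[
d(\psi(\varphi(v)),v)\leq K\qquad\text{and}\qquad d(\varphi(\psi(g)),g)\leq K\quad\text{for all }g\in G.
\]
We call $\psi$ a \textit{section at $v$}.
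\end{definition}

If $W$ is a connected graph and $\Phi\colon Z\to G\times W$ is a quasi-isometry, then the first coordinate of $\Phi$ is a $K$-projection for some $K$. The sections are the restrictions of a quasi-inverse to the sets $G\times\{w\}$.

Throughout this subsection, $X$ and $Y$ are connected graphs, and $\varphi\colon X\times Y\to G$ is a $K$-projection. Constants may depend on $G$ and $K$. For a sphere $z$ in $X\times Y$, we abbreviate $\Vol(\varphi\circ z)$ to $\Vol(z)$. If $z$ is a sphere in $X$ and $b\in Y$, then $z\times b$ denotes the sphere $p\mapsto(z(p),b)$. We use the same notation with the factors exchanged.

\begin{lemma}\label{lem:split}
For every $\Lambda$, there is a constant $C$ such that the following hold for spheres of mesh $\Lambda$ and width $N$.
\begin{enumerate}
\item If $z$ is a sphere in $X$ and $b,b'\in Y$, then
\[
\|\Vol(z\times b)-\Vol(z\times b')\|\leq CN^{n-1}d(b,b').
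\]
\item If $z=(z_X,z_Y)$ is a sphere in $X\times Y$ based at $(a,b)$, then
\[
\|\Vol(z)-\Vol(z_X\times b)-\Vol(a\times z_Y)\|\leq CN^n.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For part (1), apply Lemma \ref{lem:vol}(3) along a geodesic from $b$ to $b'$.

For part (2), let $e$ be a standard basis vector of $\Z^{n-1}$. For $0\leq j\leq J=\lceil N\rceil+2$, put $z_j(p)=(z_X(p),z_Y(p-je))$. By Lemma \ref{lem:vol}(3), the volumes of consecutive spheres differ by at most $CN^{n-1}$. No simplex has both a vertex with $z_X(p)\neq a$ and a vertex with $z_Y(p-Je)\neq b$. Hence $\Vol(z_J)=\Vol(z_X\times b)+\Vol(a\times z_Y)$.
\end{proof}

Once a mesh $\Lambda$ is fixed, an \textit{$\ell$-sphere around $a$} means a sphere of mesh $\Lambda$ and width $\ell$ that lies within distance $\ell$ of $a$.

\begin{lemma}\label{lem:key}
There is a constant $D$ such that, for every mesh $\Lambda$, there is $C_1\geq1$ with the following property. Let $\ell,t\geq1$, and let $v=(a,b)$ and $v'=(a,b')$ satisfy $d(b,b')\leq t$. Suppose that, for every $u=(a'',b'')$ within distance $C_1t$ of $v$ and every box $R$ with all depths at most $D$, there is an $\ell$-sphere $z$ in $X$ around $a''$ with
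\[
\|\Vol(z\times b'')\|_{R\varphi(u)^{-1}}>C_1\ell^{n-1}t.
\]
Then $d(\varphi(v),\varphi(v'))\leq C_1\ell$. The same holds with $X$ and $Y$ exchanged.
\end{lemma}

\begin{proof}
At the cost of doubling $C_1$, we may assume that $t$ is an integer. Let $U$ be $U_1$ or $U_2$, and fix $\pi\in G$ with $U\pi\subset B$. By Proposition \ref{prop:local}, it suffices to show that $\varphi(v)^{-1}\varphi(v')$ agrees on $U$ with an element of length at most $C\ell$.

Let $\psi$ be a section at $v$. Put $x=\varphi(v)\pi$, and write $\psi(xh_p)=(a_p,b_p)$ for $p\in\Z^n$. The map $p\mapsto(a_p,b_p)$ is $C$-Lipschitz, and $(a_0,b_0)$ is within distance $C$ of $v$.

We modify the second coordinate so that it takes the value $b'$ at the origin. Choose a $1$-Lipschitz path $c\colon\{0,\dots,t\}\to Y$ from $b'$ to $b$. Obtain $\bar p$ from $p$ by moving each coordinate a distance $t$ toward $0$, stopping at $0$. Put
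\[
b'_p=\begin{cases}c(|p|)&\text{if }|p|<t,\\ b_{\bar p}&\text{if }|p|\geq t,\end{cases}
\qquad u_p=(a_p,b'_p),\qquad g_p=x^{-1}\varphi(u_p).
\]
Then $p\mapsto u_p$ is $C$-Lipschitz, $d(u_0,v')\leq C$, and $d(b_p,b'_p)\leq Ct$. So Lemma \ref{lem:corner} applies with $T\leq Ct$ and with a constant $L$ that depends only on $G$ and $K$. Put $D=2\kappa L+1$, and let $p$ be the point given by that lemma. Then $|p|\leq Ct$, and $R=B'g_p$ is a box with all depths at most $D$.

If $C_1$ is large enough, then $u_p$ is within distance $C_1t$ of $v$. Since $R\varphi(u_p)^{-1}=B'x^{-1}$, the hypothesis gives an $\ell$-sphere $z$ around $a_p$ with
\[
\|\Vol(z\times b'_p)\|_{B'x^{-1}}>C_1\ell^{n-1}t.
\]
By Lemma \ref{lem:split}(1), replacing $b'_p$ with $b_p$ changes the volume by at most $C\ell^{n-1}t$. So, if $C_1$ is large enough, there is $\xi\in B'x^{-1}\cap\mathcal D$ with $\Vol(z\times b_p)(\xi)\neq0$.

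The sphere $\varphi\circ(z\times b_p)$ lies within distance $K\ell+K$ of $xh_p$. By \eqref{eq:deep} and Lemma \ref{lem:vol}(2),
\[
|p|\leq|\lambda(\xi xh_p)|\leq\kappa(K\ell+K).
\]
Hence $d(\varphi(u_p),\varphi(v'))\leq C\ell$. Now
\[
\varphi(v)^{-1}\varphi(v')=\pi\cdot g_p\cdot\varphi(u_p)^{-1}\varphi(v').
\]
The element $g_p$ maps $B$ affinely onto one of finitely many proper boxes, so it agrees on $B$ with an element of bounded length. Since $U\pi\subset B$, the proof is complete.
\end{proof}

We can now show that, if $\varphi$ moves at a linear rate along one factor, then it almost ignores the other factor on some large ball nearby.

\begin{proposition}\label{prop:onefactor}
For every $\theta\in(0,1]$, there are $\varepsilon>0$ and $C_2\geq1$ such that the following holds for all sufficiently large $t$. Suppose that $v,v'\in X\times Y$ have the same $X$-coordinate and satisfy
\[
d(v,v')\leq t,\qquad d(\varphi(v),\varphi(v'))\geq\theta t.
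\]
Then the ball of radius $C_2t$ about $v$ contains a ball of radius $\varepsilon t$ in which any two points $w,w'$ with the same $Y$-coordinate satisfy
\[
d(\varphi(w),\varphi(w'))\leq C_2\sqrt t.
\]
The constants and the lower bound on $t$ depend only on $G$, $K$, and $\theta$.
\end{proposition}

\begin{proof}
Take $D$ from Lemma \ref{lem:key}. Choose $\Lambda_0$ so that Proposition \ref{prop:spheres} holds with $q=2n+2$ for all boxes with depths at most $D$. Put $\Lambda=K\Lambda_0$, and take $C_1$ from Lemma \ref{lem:key} for this mesh.

\smallskip
\textit{Step 1: A ball in which spheres in $X$ have small volume.}
Put $\ell=\theta t/(2C_1)$. The conclusion of Lemma \ref{lem:key} fails for $v$ and $v'$, so its hypothesis fails. Thus there are a point $v_1=(a_1,b_1)$ within distance $C_1t$ of $v$ and a box $R$ with depths at most $D$ such that
\begin{equation}\label{eq:blind}
\|\Vol(z\times b_1)\|_S\leq Ct^n,\qquad\text{where }S=R\varphi(v_1)^{-1},
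\end{equation}
for every $\ell$-sphere $z$ in $X$ around $a_1$.

Choose an element $\pi$ of bounded length that maps the complement of $R$ into $1\Ca\times\Ca^{n-1}$. Let $\psi$ be a section at $v_1$, and put
\[
j=\lfloor\varepsilon_1t\rfloor,\qquad x=\varphi(v_1)\pi s_1^j,\qquad v_2=\psi(x).
\]
Here $\varepsilon_1>0$ is so small that $d(v_1,v_2)\leq\ell/2$ for large $t$. If $\xi\in\mathcal D$ is not in $S$, then the first coordinate of $\xi x$ begins with $1^{j+1}$, and hence $|\lambda(\xi x)|>j$.

Choose $\varepsilon_2>0$ so that $\varepsilon_2t\leq\ell/2$ and $\kappa K(\varepsilon_2t+1)\leq j$ for large $t$. Let $z$ be a sphere in $X$ of mesh $\Lambda$ and width $\ell$, and suppose that $z\times b$ lies within distance $\varepsilon_2t$ of $v_2$. By Lemma \ref{lem:vol}(2), the function $\Vol(z\times b)$ is supported in $S$. Also, $z$ is an $\ell$-sphere around $a_1$, and $d(b,b_1)\leq\ell$. By \eqref{eq:blind} and Lemma \ref{lem:split}(1),
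\begin{equation}\label{eq:small}
\|\Vol(z\times b)\|\leq Ct^n.
\end{equation}

\smallskip
\textit{Step 2: In this ball, spheres in $Y$ have large volume on every box.}
Let $u=(a'',b'')$ be within distance $\varepsilon_2t/2$ of $v_2$, and let $R'$ be a box with depths at most $D$. Put $S'=R'\varphi(u)^{-1}$. Take the sphere given by Proposition \ref{prop:spheres} for $R'$ and $N=\sqrt t$. Multiply it on the left by $\varphi(u)$, and compose it with a section at $u$. We obtain a sphere $z=(z_X,z_Y)$ in $X\times Y$ of mesh $\Lambda$ and width $\sqrt t$. Its base point $(a,b)$ is within distance $K$ of $u$, and the whole sphere lies within distance $C\sqrt t$ of $u$. By parts (1) and (3) of Lemma \ref{lem:vol},
\[
\|\Vol(z)\|_{S'}\geq t^{n+1}-Ct^n.
\]
For large $t$, inequality \eqref{eq:small} applies to $z_X\times b$. Using both parts of Lemma \ref{lem:split}, we get
\[
\|\Vol(a''\times z_Y)\|_{S'}\geq t^{n+1}-Ct^n.
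\]
Here $z_Y$ is an $\ell'$-sphere around $b''$, where $\ell'=C\sqrt t$. For large $t$, the right-hand side exceeds $C_1(\ell')^{n-1}t$.

\smallskip
\textit{Step 3: Conclusion.}
Choose $\varepsilon\in(0,1/2]$ with $(2C_1+1)\varepsilon\leq\varepsilon_2/2$. Let $w$ and $w'$ be points within distance $\varepsilon t$ of $v_2$ that have the same $Y$-coordinate. By Step 2, they satisfy the hypothesis of Lemma \ref{lem:key} with the factors exchanged and with $(\ell',2\varepsilon t)$ in place of $(\ell,t)$. Therefore
\[
d(\varphi(w),\varphi(w'))\leq C_1\ell'\leq C\sqrt t.
\]
Since $d(v,v_2)\leq Ct$, the ball of radius $\varepsilon t$ about $v_2$ has the required properties.
\end{proof}

\subsection{Counting the factors}

\begin{lemma}\label{lem:count}
Let $Z=X_1\times\dots\times X_r\times W$ be a product of connected graphs. For $1\leq j\leq k$, let $\varphi_j\colon Z\to G_j$ be a $K$-projection to a higher-dimensional Thompson's group. Suppose that there is $\theta\in(0,1]$ with the following property. For all sufficiently large $t$, all $u\in Z$, and all $i\leq r$, there are points $v,v'$ differing only in the $i$-th coordinate such that
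\[
d(u,v)\leq t,\qquad d(v,v')\leq t,\qquad d(\varphi_j(v),\varphi_j(v'))\geq\theta t\ \text{ for some }j.
\]
Then $r\leq k$.
\end{lemma}

\begin{proof}
Choose $\varepsilon$ and $C_2$ so that Proposition \ref{prop:onefactor} holds for all the $\varphi_j$. Put $\eta=\varepsilon/(C_2+2)$; we may assume that $\eta<1$. Let $t$ be large. For $0\leq i\leq r$, we construct a ball $B_i$ of radius $\eta^it$ and a set $J_i\subset\{1,\dots,k\}$ of size $i$ with the following property: if $j\in J_i$ and $w,w'\in B_i$ agree in their first $i$ coordinates, then $d(\varphi_j(w),\varphi_j(w'))\leq C_2\sqrt t$. The case $i=r$ proves the lemma.

Start with any ball $B_0$ of radius $t$ and with $J_0=\emptyset$. Suppose that $B_i$ and $J_i$ are given, where $i<r$. Apply the hypothesis to the center of $B_i$, the coordinate $i+1$, and the scale $t'=\eta^it/(C_2+2)$. We obtain points $v,v'\in B_i$ and an index $j$. Since $\theta t'>C_2\sqrt t$ for large $t$, we have $j\notin J_i$.

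Now apply Proposition \ref{prop:onefactor} to $\varphi_j$ at scale $t'$, taking $Y=X_{i+1}$ and letting $X$ be the product of the other factors. It gives a ball $B_{i+1}\subset B_i$ of radius $\varepsilon t'=\eta^{i+1}t$. This ball and the set $J_{i+1}=J_i\cup\{j\}$ have the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factors}]
For part (1), let $\Phi$ be a quasi-isometry from $X_1\times\dots\times X_r$ to $G_1\times\dots\times G_k$, where each $X_i$ is unbounded. We first replace the $X_i$ with graphs. By pulling back geodesics and projecting them, we see that any two points $a,a'\in X_i$ are joined by a chain of at most $Cd(a,a')+C$ steps of length at most $C$. So $X_i$ is quasi-isometric to the connected graph obtained by joining its points at distance at most $C$.

We may therefore assume that each $X_i$ is a connected unbounded graph. The coordinates $\varphi_1,\dots,\varphi_k$ of $\Phi$ are then $K$-projections for some $K$. Every vertex of $X_i$ has a vertex at distance $\lfloor t\rfloor$ from it. As $\Phi$ is a quasi-isometry, the hypothesis of Lemma \ref{lem:count} holds with $v=u$ and with $W$ a point. Hence $r\leq k$.

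For part (2), let
\[
\Phi=(\varphi_1,\dots,\varphi_k,f)\colon G'_1\times\dots\times G'_{k'}\times\Z^{l'}\to G_1\times\dots\times G_k\times\Z^l
\]
be a quasi-isometry. We use the fact that the groups $G_j$ and $G'_i$ have exponential growth, which holds because they contain $V$.

Fix a point $u$ of the domain and an index $i\leq k'$. Consider the points within distance $t/2$ of $u$ that differ from $u$ only in the $i$-th coordinate. Their number is exponential in $t$, whereas $f$ takes only polynomially many values on them. So $f$ is constant on an exponentially large subset. This subset has diameter at least a constant multiple of $t$, because the Cayley graph of $G'_i$ has bounded degree. For two points realizing the diameter, some $\varphi_j$ must change by at least a constant multiple of $t$. All these constants are independent of $u$. By Lemma \ref{lem:count}, we have $k'\leq k$.

Next, we claim that each $\varphi_j$ changes by $o(t)$ between points that are at distance at most $t$ and differ only in the factor $\Z^{l'}$. Suppose not. Then Proposition \ref{prop:onefactor} applies with $Y=\Z^{l'}$, for some $\theta$ and arbitrarily large $t$. It gives a ball of radius $\varepsilon t$ whose image under $\varphi_j$ is covered by polynomially many sets of diameter at most $C_2\sqrt t$. This image therefore has at most $e^{C\sqrt t}$ elements. On the other hand, a section at the center of the ball shows that the $K$-neighborhood of the image contains a ball of radius $\varepsilon t/K-1$ in $G_j$. This contradicts exponential growth and proves the claim.

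By the claim, the restriction of $f$ to the subgroup $\Z^{l'}$ is a quasi-isometric embedding into $\Z^l$. Thus $l'\leq l$. Applying the same arguments to a quasi-inverse of $\Phi$, we obtain $k=k'$ and $l=l'$.
\end{proof}

Theorem \ref{thm:main} is the case $k=1$ of Theorem \ref{thm:factors}(1).

\end{document}
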